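\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\st}{\tilde\sigma}
\newcommand{\zb}{\bar z}
\newcommand{\nb}{\bar n}
\newcommand{\dphi}{\delta\phi}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title{Boson-jet and jet-jet azimuthal correlations\\ at transverse momenta far above the boson mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Existing resummation formulas for the Z + jet azimuthal decorrelation $\dphi$ have corrections that scale as $\dphi\,p_T/m_Z$. At TeV transverse momenta this is of order one within a few degrees of the back-to-back limit. We derive a factorization formula whose power corrections are of order $\dphi$, up to logarithms, for any $m_Z/p_T\lesssim1$. The additional term is the jet-jet distribution times a calculable, scale-independent function. We give this function to the order needed for next-to-next-to-leading logarithmic (NNLL) accuracy, for either ordering of $\dphi$ and $m_Z/p_T$. The relation between the two processes does not require initial-state factorization. We also show that treating the additional term by fixed-order matching overestimates the back-to-back peak asymptotically by a power of $p_T$, and give a matching formula that avoids this.
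\end{abstract}

Azimuthal correlations are measured at the Large Hadron Collider (LHC) in both Z + jet and di-jet events~\cite{CMSZ,CMSjj}. Close to the back-to-back limit, logarithms of $|\dphi|=\pi-\Delta\phi$ have to be resummed. For standard jets this has been done at next-to-leading logarithmic (NLL) accuracy, see e.g.~\cite{Chien19,Bouaziz}. With the winner-take-all (WTA) jet axis, NNLL accuracy has been reached in the boson-jet case~\cite{Chien20,Chien22} and recently in the di-jet case~\cite{Fu}.

Refs.~\cite{vanKampen,Yang} compare the two processes using transverse momentum dependent (TMD) parton branching matched to next-to-leading order (NLO). They find that the two distributions approach each other as the leading $p_T$ grows from 200 GeV to 1 TeV. They propose to use the ratio to look for factorization breaking~\cite{CollinsQiu,RogersMulders}.

At the upper end of this range there is a second small angle, $m/p_T\approx5^\circ$, where $m=m_Z$. It is the typical angle at which a quark in a di-jet event radiates a Z boson. Such emission is known to give large corrections to $p_T$ spectra~\cite{Rubin} and can be simulated with weak showers~\cite{Christiansen}. Ref.~\cite{Chien22} identified it as the origin of large matching corrections to the $\dphi$ distribution. There it is counted as a power correction, which is correct for $\dphi\to0$ at fixed $m/p_T$, and is included at fixed order.

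The present article shows that this contribution is of leading power for $|\dphi|\gtrsim m/p_T$, and resums it together with the QCD recoil. We build on the collinear fragmentation functions for massive vector bosons~\cite{QiuZhang,BraatenLee,BergerQiuZhang}, and on the observation~\cite{GR} that WTA jet functions and TMD fragmentation functions can replace each other in factorization formulas. Massive TMD fragmentation has been treated in a similar way for heavy quarks~\cite{vonKuk}. To our knowledge, the results (\ref{main}), (\ref{Rnnll}) and (\ref{conv}) below and their consequences are new.

We consider unpolarized beams and an on-shell Z boson, summed over polarizations and with no isolation requirement. We work at lowest order in the electroweak coupling $\alpha$, with five massless flavors. Cross sections are differential in the transverse momentum $p_T$ of the leading jet and in the rapidities of the jet and the boson, both central. Jets have WTA axes and radius $R\gg|\dphi|$. We require
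\begin{equation}
z\equiv p_T^Z/p_T>z_0,\qquad 0<z_0<1\ \text{fixed}.
\end{equation}
The selection of Ref.~\cite{Yang}, in which the boson and the jet are the two leading objects, corresponds to $z_0=1/2$. We give $\dphi$ a sign, symmetrize in it, and write
\begin{equation}
\frac{d\sigma}{d\dphi}=\frac{p_T}{\pi}\int_0^\infty db\,\cos(b\,p_T\,\dphi)\,\st(b),
\qquad \mu_b=\frac{2e^{-\gamma_E}}{b}.
\label{ft}
\end{equation}
The published formulas, Eq.~(3.8) of~\cite{Chien22} and Eq.~(3.3) of~\cite{Fu}, are
\begin{equation}
\st_{\rm dir}=\sum_{a,a',j}H_{aa'\to Zj}\,S_{aa'j}\,B_aB_{a'}J_j,
\qquad
\st_{jj,i}=\sum_{a,a',j}{\rm tr}\big[H_{aa'\to ij}\,S_{aa'ij}\big]B_aB_{a'}J_jJ_i .
\label{known}
\end{equation}
Here $H$, $S$, $B$ and $J$ are hard, soft, beam and jet functions, with flux factors absorbed in $H$. In $\st_{jj,i}$ the jet initiated by parton $i$ takes the place of the boson, whichever of the two jets is harder. The hard function in $\st_{\rm dir}$ has a finite limit for $m\to0$.

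Our main result is
\begin{equation}
\boxed{\ \st_{Zj}(b)=\st_{\rm dir}(b)+\sum_i\st_{jj,i}(b)\int_{z_0}^1dz\,\cR_i(z,b),
\qquad \cR_i=\frac{D_i(z,b)}{J_i(b)},\ }
\label{main}
\end{equation}
where $D_i$ is the TMD fragmentation function of parton $i$ into the boson. The ratio $\cR_i$ is independent of the renormalization and rapidity scales. For the cross section integrated over $|\dphi|<\Delta$, the corrections to (\ref{main}) are of order $\Delta$ times logarithms, with no enhancement by powers of $p_T/m$.

We derive (\ref{main}) by a leading-power analysis of momentum regions, as was done for (\ref{known}). We take as given the standard factorization of final-state collinear radiation~\cite{Collins,CdFR,Feige}: an outgoing collinear system interacts with the rest of the event only through a Wilson line carrying its total color. The product forms (\ref{known}), which also neglect Glauber exchange with the beams, are not needed for (\ref{main}) itself. They enter when its two terms are evaluated at NNLL.

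We first identify the leading regions. The cut on $z$ excludes bosons that are soft or collinear to a beam. The condition $\Delta\phi\approx\pi$ excludes bosons collinear to the leading jet. With three or more well-separated hard directions in the final state, the $\dphi$ distribution is smooth and contributes ${\cal O}(\Delta)$. Only two hard outgoing directions therefore remain, that of the jet and that of the boson, $n$. Either the boson is the only energetic particle along $n$, which gives $\st_{\rm dir}$, or it is accompanied by energetic partons. In the second case the hard process emits one parton $i$ along $n$, since each further collinear field costs a power. The two cases have different final states. They can interfere only if the partons accompanying the boson are soft.

To see that the corrections are uniform in $m/p_T$, let $\theta$ be the angle between the boson and the quark that emitted it, and let $\zb=1-z$. By Eq.~(\ref{N}) below, the emission probability is at most of order $dz\,d\theta/\theta$, and the mass cuts it off below $\theta\sim m/(p_T\sqrt{\zb})$. The emission deflects the boson by an angle $\zb\theta$. The fraction of such events with $|\dphi|<\Delta$ is thus of order $\min(1,\Delta/\zb\theta)$. Corrections to the collinear approximation, including interference with the other diagrams, have relative size $\theta$ or $m/p_T\lesssim\theta$. Their total is at most of order
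\begin{equation}
\int_0^1d\zb\int_0^1d\theta\,\min\Big(1,\frac{\Delta}{\zb\theta}\Big)
=\Delta\Big(1-\ln\Delta+\frac12\ln^2\Delta\Big),
\label{power}
\end{equation}
whatever the value of $m$. The estimate covers the soft-quark region $\zb\to0$. The emission probability has no $1/\zb$ pole, so no overlap between the two terms of (\ref{main}) has to be subtracted.

We now factorize the second contribution. Let $X$ denote the partons collinear to the boson and $K$ the total momentum of $Z+X$. Let $Y$ denote everything else: the leading jet, the beam remnants and the soft radiation. Final-state collinear factorization gives
\begin{equation}
{\cal M}=\sum_i{\cal M}_i(K;Y)\,\langle Z\,X|\Phi_i(0)|0\rangle ,
\label{amp}
\end{equation}
with color and spin indices contracted. Here $\Phi_i$ is the gauge-invariant collinear field, and ${\cal M}_i$ includes the Wilson line along $n$. The same ${\cal M}_i$ appears in di-jet production, where the collinear state contains no boson. Summed over $X$, the squared collinear matrix element is diagonal in flavor and proportional to the identity in color. It defines the number density $N_i(z,{\bf k})$ of bosons with transverse momentum ${\bf k}$ relative to $K$.

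Take the $x$ axis normal to the plane of the beams and the leading-jet axis. Momentum conservation gives $K_x=-Y_x$, where $Y_x$ is the total $x$ momentum of $Y$. The boson has $p^Z_x=zK_x+k_x$, so
\begin{equation}
p_T\,\dphi=\frac{p_x^Z}{z}=-Y_x+\frac{k_x}{z}.
\label{additive}
\end{equation}
For di-jets the last term is replaced by $p_T\theta_x$, where $\theta_x$ is the angle of the WTA axis relative to $K$. By invariance under transverse boosts, neither collinear distribution depends on $K_x$. The Fourier transforms are therefore products,
\begin{equation}
\st_{Zj}-\st_{\rm dir}=\sum_iF_i(b)\int_{z_0}^1dz\,D_i(z,b),
\qquad \st_{jj,i}=F_i(b)\,J_i(b),
\label{products}
\end{equation}
where
\begin{equation}
D_i(z,b)=\int d^2{\bf k}\;e^{ibk_x/z}\,N_i(z,{\bf k}),
\label{Ddef}
\end{equation}
and $F_i$ is the sum over $Y$ of $|{\cal M}_i|^2\cos(bY_x)$, with flux and phase-space factors. Only the cosine appears because $D_i$ and $J_i$ are even in $b$, by rotational invariance about $n$.

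The function $F_i$ is a pure QCD quantity and is invariant under the reflection $x\to-x$. It is therefore the same for the two helicities of a quark, which can be averaged in $D_i$. For a gluon it is diagonal in the linear polarizations along and normal to $x$, which we count as two values of $i$. Eliminating $F_i$ from (\ref{products}) gives (\ref{main}). The functions $D_i$ and $J_i$ are matrix elements of the same operator with different final-state measurements. At $b\ne0$ and $z>0$ they have the same multiplicative ultraviolet and rapidity renormalization, which cancels in $\cR_i$.

We have not needed to factorize $F_i$ any further. Nor have we used the definition of the leading-jet axis. Eq.~(\ref{main}) thus also holds for a standard leading jet, provided that the di-jet sample uses the standard axis for that jet and the WTA axis for the other.

Next we compute $D_i$ at order $\alpha$, where only quarks and antiquarks contribute. For chiral couplings $g_{L,R}$ define $\alpha_q=(g_L^2+g_R^2)/8\pi$, and set $\alpha_g=0$. Let $\ell$ and $p$ be the boson and quark momenta, so that $K=\ell+p$. Normalize the light-like vector $\nb$ opposite to $n$ by $\nb\cdot K=1$. Then
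\[
\nb\cdot\ell=z,\qquad 2p\cdot K=K^2-m^2,\qquad K^2=\frac{{\bf k}^2+\zb m^2}{z\zb}.
\]
By charge conservation, the emissions from all other legs add up to one eikonal term. The emission vertex is then $\bar u(p)\Gamma^\mu$, with
\begin{equation}
\Gamma^\mu=\frac{\gamma^\mu\slashed K}{K^2}-\frac{\nb^\mu}{z},\qquad \ell_\mu\,\bar u(p)\Gamma^\mu=0 .
\end{equation}
Since the current is conserved, the sum over the three polarizations is $-g_{\mu\nu}$, and
\begin{equation}
-\frac{{\rm tr}[\slashed\nb\,\bar\Gamma_\mu\slashed p\,\Gamma^\mu]}{{\rm tr}[\slashed\nb\slashed K]}
=\frac{2(zK^2-m^2)}{(K^2)^2}+\frac{4\zb}{zK^2}
=\frac{2}{K^2}\Big[P(z)-\frac{m^2}{K^2}\Big],
\qquad P(z)=\frac{1+\zb^2}{z}.
\end{equation}
Multiplying by $4\pi\alpha_i$ and by the phase space $dz\,dK^2/16\pi^2$ gives the known splitting probability~\cite{QiuZhang,BraatenLee},
\begin{equation}
N^{(0)}_i(z,{\bf k})=\frac{\alpha_i}{2\pi^2}\left[\frac{P(z)}{{\bf k}^2+\zb m^2}-\frac{z\zb m^2}{({\bf k}^2+\zb m^2)^2}\right].
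\label{N}
\end{equation}
The transforms $\int d^2{\bf k}\,e^{i{\bf k}\cdot{\bf y}}/\pi$ of $1/({\bf k}^2+M^2)$ and $M^2/({\bf k}^2+M^2)^2$ are $2K_0(My)$ and $MyK_1(My)$, where $K_{0,1}$ are modified Bessel functions. Hence
\begin{equation}
D_i^{(0)}(z,b)=\frac{\alpha_i}{2\pi}\Big[2P(z)K_0(\xi)-z\,\xi K_1(\xi)\Big],
\qquad \xi=\frac{bm\sqrt{\zb}}{z}.
\label{D0}
\end{equation}
This function is finite and has the exact dependence on $bm$.

We now turn to higher orders. Let $L$ be any of $\ln(p_T/\mu_b)$, $\ln(p_T/m)$ and $\ln(\mu_b/m)$, with $\alpha_sL\lesssim1$ and $\mu_b$ perturbative. Apart from the leading Sudakov exponentials, the NLL terms in $\st_{Zj}$ are of order $\alpha\alpha_s(\alpha_sL)^n$ and the NNLL terms are of order $\alpha\alpha_s^2(\alpha_sL)^n$. Since $\st_{jj,i}$ starts at $\alpha_s^2$, we need all terms $\alpha L(\alpha_sL)^n$ and $\alpha(\alpha_sL)^n$ in $\cR_i$. We evaluate $D_i$ and $J_i$ at $\mu=\mu_b$ and at their common natural rapidity scale. The two gluon polarizations can be averaged at this accuracy. Their difference costs a factor $\alpha_s$ in the collinear functions, and does not couple to the tree-level $2\to2$ hard function~\cite{Fu}.

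For $\mu_b\gg m$, the small-$b$ expansion of TMD fragmentation functions~\cite{Collins,ESV} gives
\begin{equation}
D_i=d_i(\mu_b)+\frac{\alpha_s(\mu_b)}{2\pi}\sum_jc_{ji}\otimes d_j(\mu_b)
+\frac{\alpha_i}{2\pi}\big[2P(z)\ln z+z\big]+\dots
\label{ope}
\end{equation}
Here $d_j(z,\mu)$ is the $\overline{\rm MS}$ collinear fragmentation function into the boson, and $\otimes$ is the Mellin convolution in $z$. In terms of the one-loop splitting functions, normalized to $\alpha_s/2\pi$, the coefficients are
\begin{equation}
\begin{gathered}
c_{ji}(x)=2P^{(0)}_{ji}(x)\ln x+e_{ji}(x),\\
e_{qq}=C_F(1-x),\quad e_{gq}=C_Fx,\quad e_{qg}=2T_Rx(1-x),\quad e_{gg}=0 .
\end{gathered}
\end{equation}
The last term in (\ref{ope}) describes emission of the boson at the scale $\mu_b$. It is the $c_{gq}$ term with $C_F\alpha_s\to\alpha_i$. At one loop the WTA axis follows the parton with $x>1/2$. Thus $J_i=1+h_i\,\alpha_s(\mu_b)/2\pi$ with $h_i=\sum_j\int_{1/2}^1dx\,c_{ji}(x)$, which gives the known constants~\cite{GR,Chien20}
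\begin{equation}
\begin{aligned}
h_q&=C_F\Big(\frac72-\frac{\pi^2}{3}-3\ln2\Big),\\
h_g&=C_A\Big(\frac{131}{36}-\frac{\pi^2}{3}-\frac{11}{3}\ln2\Big)+T_Rn_f\Big(\frac43\ln2-\frac{17}{18}\Big).
\end{aligned}
\end{equation}
A scheme-dependent term proportional to $\delta(1-x)$ in $c_{ii}$ would cancel in $\cR_i$.

At order $\alpha$ the collinear function is given by Eq.~(16) of~\cite{BraatenLee},
\begin{equation}
d_i^{(0)}(z,\mu)=\frac{\alpha_i}{2\pi}\Big[P(z)\ln\frac{\mu^2}{\zb m^2}-2z\Big].
\label{d0}
\end{equation}
This provides a check. For $\xi\to0$, Eq.~(\ref{D0}) becomes
\begin{equation}
D_i^{(0)}\to\frac{\alpha_i}{2\pi}\Big[P(z)\ln\frac{z^2\mu_b^2}{\zb m^2}-z\Big]
=d_i^{(0)}(z,\mu_b)+\frac{\alpha_i}{2\pi}\big[2P(z)\ln z+z\big],
\label{check}
\end{equation}
which agrees with (\ref{ope}), including the non-logarithmic terms.

The logarithms of $\mu_b/m$ are summed by
\begin{equation}
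\frac{\partial\, d_i}{\partial\ln\mu^2}=P_{Zi}+\sum_jP_{ji}\otimes d_j,
\qquad d_i(z,m)=d_i^{(0)}(z,m),
\label{dglap}
\end{equation}
with time-like kernels $P_{ji}$ through $\alpha_s^2$ and $P_{Zi}=\alpha_iP(z)/2\pi+\dots$ through $\alpha\alpha_s$. The kernels do not depend on the mass. Through this order both boson vertices lie on the same massless quark line. The $P_{Zi}$ are therefore the known photon kernels~\cite{GRV,BFG} with $e_q^2\alpha\to\alpha_q$. Only momentum fractions above $z_0$ enter, so there are no large small-$z$ logarithms.

With $\hat d_i=d_i(\mu_b)-d_i(m)$, the result for all values of $bm$ is
\begin{equation}
\boxed{\ \cR_i=D_i^{(0)}+\Theta(\mu_b-m)\Big\{d_i(\mu_b)-d_i^{(0)}(\mu_b)
+\frac{\alpha_s(\mu_b)}{2\pi}\Big[\sum_jc_{ji}\otimes\hat d_j-h_i\,\hat d_i\Big]\Big\}.\ }
\label{Rnnll}
\end{equation}
The braces vanish at $\mu_b=m$, so the expression is continuous. We verify its accuracy, after integration over $z$, on each side of this point.

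For $\mu_b\ge m$, Eq.~(\ref{check}) shows that (\ref{Rnnll}) reproduces (\ref{ope}) divided by $J_i$. Since $d_i\sim\alpha L(\alpha_sL)^n$, the next corrections to the coefficients, the kernels and the boundary condition are all of order $\alpha\alpha_s(\alpha_sL)^n$. So is the effect of using $\hat d$ for $d$ in the square bracket. The terms beyond the expansion (\ref{ope}) are powers of $bm$ times logarithms of $bm$, and are bounded in this range. At order $\alpha$ they are kept exactly in $D_i^{(0)}$. At higher orders they are beyond NNLL.

For $\mu_b<m$, the omitted terms are of order $\alpha\alpha_s^n$ with $n\ge1$, times functions of $bm$. These functions could grow logarithmically at large $bm$ only if $N_i$ had a $\delta^2({\bf k})$ or $1/{\bf k}^2$ singularity. For $z<1$ the mass keeps the parent parton off shell, $K^2\ge m^2/z$, and there is no such singularity. For $z\to1$ the color of the parent must be carried away by soft partons, which is power suppressed. The functions therefore decrease as a power of $bm$ and are bounded, so these terms too are beyond NNLL.

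Inserting (\ref{Rnnll}) and the NNLL results of Refs.~\cite{Chien22,Fu} into (\ref{main}) thus gives NNLL accuracy for any ordering of $\mu_b$ and $m$. The second term of (\ref{main}), which is absent from the existing resummation formulas, enters as follows:
\begin{center}
\begin{tabular}{lll}
\hline
region & size of $\cR_i$ & contribution to $\st_{Zj}$\\
\hline
$\mu_b\ll m$ & $\alpha$ times a power of $\mu_b/m$ & power correction\\
$\mu_b\sim m$ & $\alpha$ & NNLL\\
$\alpha_s\ln(\mu_b/m)\sim1$ & $\alpha/\alpha_s$ & NLL\\
\hline
\end{tabular}
\end{center}

When $\ln(\mu_b/m)$ is not large, the braces in (\ref{Rnnll}) are a relative ${\cal O}(\alpha_s)$ correction, and the result has a simple form in angle space. We integrate (\ref{N}) over $k_y$ and set $k_x=zmu$. Eq.~(\ref{main}) becomes
\begin{equation}
\frac{d\sigma_{Zj}}{d\dphi}=\frac{d\sigma_{\rm dir}}{d\dphi}
+\sum_{i=q,\bar q}\frac{\alpha_i}{2\pi}\int_{-\infty}^\infty du\,\kappa(u)\,
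\frac{d\sigma_{jj,i}}{d\dphi}\Big(\dphi-\frac{m}{p_T}u\Big),
\label{conv}
\end{equation}
\begin{equation}
\kappa(u)=\int_{z_0}^1dz\left[\frac{1+\zb^2}{r}-\frac{z^2\zb}{2r^3}\right],
\qquad r=\sqrt{z^2u^2+\zb}.
\label{kappa}
\end{equation}
The kernel is even, and it is positive because $r^2\ge\zb$. It is also elementary. Let $I_n=\int_{z_0}^1dz\,z^n/r$, $r_0=r|_{z=z_0}$ and $u>0$. Then
\begin{equation}
\begin{gathered}
\kappa=2I_0-2I_1+I_2+\frac{\partial(I_0-I_1)}{\partial u^2},
\qquad I_0=\frac1u\ln\frac{r_0+(2-z_0)u}{r_0+z_0u},\\
I_1=\frac{u-r_0+I_0/2}{u^2},\qquad
I_2=\frac{u-z_0r_0+3I_1/2-I_0}{2u^2},
\end{gathered}
\end{equation}
where the last two relations follow by integrating $\partial_zr$ and $\partial_z(zr)$. With $\epsilon=1-z_0$, the limits of (\ref{kappa}) are
\begin{equation}
\kappa(0)=\int_0^\epsilon d\zb\,\frac{(1+\zb)^2}{2\sqrt{\zb}}
=\sqrt\epsilon\,\Big(1+\frac{2\epsilon}{3}+\frac{\epsilon^2}{5}\Big),
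\qquad
\kappa(u)\simeq\frac1{|u|}\int_{z_0}^1dz\,P(z)\quad(|u|\gg1).
\label{limits}
\end{equation}

At order $\alpha\alpha_s^2$ the second term of (\ref{conv}) is
\begin{equation}
\frac{d\sigma^{(0)}_{\rm frag}}{d\dphi}=\sum_{i=q,\bar q}\sigma^{\rm Born}_{jj,i}\,\frac{\alpha_i}{2\pi}\,\frac{p_T}{m}\,\kappa\Big(\frac{p_T\dphi}{m}\Big).
\label{fo}
\end{equation}
For $|\dphi|\ll m/p_T$ it is a plateau with height proportional to $p_T/m$. For $|\dphi|\gg m/p_T$ it behaves as $1/|\dphi|$, like the terms that are usually resummed. A tighter cut on the momentum balance lowers the plateau only as $\sqrt{1-z_0}$.

As an illustration, take $qg$ scattering at $90^\circ$. Without couplings, the squared Born amplitudes for $qg\to qg$ and $qg\to Zq$ at $m\ll p_T$ are $55/9$ and $5/6$. The plateau in $|\dphi|<\Delta$, divided by the direct Born cross section, is then $(22\alpha_s/3\pi)\,\kappa(0)\,\Delta\,p_T/m$. For $p_T=1$ TeV, $\alpha_s=0.088$ and $z_0=1/2$, this is about 4\% for each degree of $\Delta$. Quark-quark scattering adds to it.

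We can now return to the comparison proposed in Refs.~\cite{vanKampen,Yang}. With $\st_{jj}=\sum_i\st_{jj,i}$, Eq.~(\ref{main}) reads
\begin{equation}
\frac{\st_{Zj}}{\st_{jj}}=\frac{\st_{\rm dir}}{\st_{jj}}
+\sum_iw_i(b)\int_{z_0}^1dz\,\cR_i(z,b),\qquad w_i=\frac{\st_{jj,i}}{\st_{jj}}.
\label{ratio}
\end{equation}
The second term describes Z + jet events that have the initial states, color flow and Sudakov factors of di-jet events. It becomes more important as $p_T$ grows at fixed $\dphi$. This is an analytic mechanism for the growing similarity of the two distributions, although we do not determine how much of the effect seen in the simulations it explains.

Only the first term of (\ref{ratio}) compares a process with three colored legs to one with four. In the second, factorization-breaking effects reside in $F_i$ and enter only through the flavor fractions $w_i$. Any effect common to the di-jet channels cancels there. A test based on the number of colored legs should therefore subtract this term.

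For $bm\sim1$ the subtraction can be made with Z + jet data alone. The shape of (\ref{D0}) is the same for all quark flavors, and $\st_{\rm dir}$ is concentrated at $z=1$. For fixed $z_1$ with $z_0<z_1<1$, Eq.~(\ref{products}) gives
\begin{equation}
\st_{\rm dir}=\st_{Zj}\big|_{z>z_1}
-\frac{\int_{z_1}^1dz\,D_q^{(0)}(z,b)}{\int_{z_0}^{z_1}dz\,D_q^{(0)}(z,b)}\;\st_{Zj}\big|_{z_0<z<z_1},
\end{equation}
wherever the denominator is nonzero. The subtracted term has relative corrections of order $\alpha_s$. No parton densities, flavor tagging or model of $F_i$ are required.

The new term also matters for the matching to fixed order. If only $\st_{\rm dir}$ is resummed, additive NLO matching supplies (\ref{fo}) with no Sudakov suppression. We compare this with the resummed peak by the saddle-point method of Ref.~\cite{PP}, in the formal limit $p_T\to\infty$ at fixed $m$, $n_f$ and parton momentum fractions. Let $C$ be the sum of the Casimirs of the colored legs in a given channel, and define
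\[
T=\ln\frac{p_T}{\Lambda},\qquad t=\ln\frac{\mu_b}{\Lambda},\qquad a=\frac{4C}{\beta_0},\qquad \beta_0=\frac{23}{3},
\]
where $\alpha_s(\mu)=2\pi/[\beta_0\ln(\mu/\Lambda)]$. The leading Sudakov factor in (\ref{known}) is $e^{-E}$, with
\begin{equation}
E=C\int_{\mu_b}^{p_T}\frac{d\mu}{\mu}\frac{\alpha_s(\mu)}{\pi}\ln\frac{p_T^2}{\mu^2}
=a\Big[T\ln\frac Tt-(T-t)\Big].
\end{equation}
At $\dphi=0$ the measure in (\ref{ft}) is $p_T\,db\propto e^{T-t}dt$. The total exponent $(1+a)(T-t)-aT\ln(T/t)$ is concave. Its maximum lies at $t_*=aT/(1+a)$, far from the Landau pole, and has width of order $\sqrt T$. The value at the maximum is $\eta T$, with
\begin{equation}
\eta=1-a\ln(1+1/a).
\end{equation}
The NLL factors are functions of $t_*/T$ and are of order one. At the saddle point $\ln(\mu_b/m)$ is of order $T$, so $\cR_i\sim\alpha/\alpha_s$. Every channel in either term of (\ref{main}) therefore contributes a peak height proportional to $\alpha\alpha_s\sqrt T\,(p_T/\Lambda)^\eta$, up to the common dimensional factor.

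The exponent $\eta$ decreases with $C$. For the direct term, $C=2C_F+C_A$ and $\eta=0.139$. The largest value, $\eta=0.146$, belongs to the four-quark channels of the new term, for which $C=4C_F$. The new term is thus not power suppressed even at $\dphi=0$, and the boson-jet and jet-jet peaks share the same asymptotic exponent. The fixed-order plateau instead scales as $\alpha\alpha_s^2\,p_T/m$, so that
\begin{equation}
\frac{\text{fixed-order plateau}}{\text{resummed peak}}\propto
T^{-3/2}\,\frac{p_T}{m}\Big(\frac{\Lambda}{p_T}\Big)^{0.146}\longrightarrow\infty .
\end{equation}
This is avoided by matching as
\begin{equation}
d\sigma^{\rm matched}=d\sigma_{Zj}
+\Big[d\sigma^{\rm NLO}-d\sigma_{\rm dir}^{\rm NLO}-d\sigma^{(0)}_{\rm frag}\Big].
\end{equation}
Here $d\sigma_{Zj}$ is obtained from (\ref{main}) and (\ref{Rnnll}), and $d\sigma_{\rm dir}^{\rm NLO}$ is the expansion of the direct term through order $\alpha\alpha_s^2$. The NLO cross section is reproduced, because the braces in (\ref{Rnnll}) first contribute at order $\alpha\alpha_s^3$. By (\ref{power}), the square bracket has no enhancement by powers of $p_T/m$.

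In conclusion, the back-to-back Z + jet distribution at high $p_T$ contains the di-jet distribution at leading power. Eqs.~(\ref{main}) and (\ref{Rnnll}) extend its NNLL resummation from $|\dphi|\ll m_Z/p_T$ to all small $\dphi$, and identify the part of the boson-jet to jet-jet ratio that compares different color structures. The results are analytic. A comparison with LHC data will also need a numerical implementation, lepton and isolation cuts, and virtual electroweak corrections.

\end{document}
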